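\documentclass[aps,twocolumn,prd,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}

\begin{document}

\title{\Large\bf Analytic Conditions for the Stability of\\ Leptonic Self-complementarity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine analytically when the relation
$\theta_{12}+\theta_{23}+\theta_{13}=90^\circ$ survives one-loop running in the
minimal supersymmetric standard model. All three CP phases are free, and the
oscillation parameters cover their $3\sigma$ ranges. A necessary and sufficient
condition for the sum to be stationary is obtained. For normal hierarchy it has
no solution if $m_1\leq16$ meV, and none at any mass if
$148^\circ\leq\delta\leq212^\circ$. At the best-fit solar and reactor
parameters, the smallest $m_1$ with a solution lies between 21 and 26 meV. For
inverted hierarchy, solutions exist for every lightest mass and Dirac phase, and
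the relation can be made exact at two widely separated scales. These results
overturn the earlier numerical conclusions for hierarchical spectra. We also
prove that no choice of phases keeps the relation exact over a continuous range
of scales. A stationary sum requires $\sum m_i>0.086$ eV, and for $m_3=0$ it
gives $16~{\rm meV}<\langle m\rangle_{ee}<28$ meV.
\end{abstract}
\maketitle

Oscillation experiments now measure the mixing angles $\theta_{12}$ and
$\theta_{13}$ of the Pontecorvo-Maki-Nakagawa-Sakata (PMNS) matrix, and both mass
squared differences, at the percent level~\cite{nufit}. The octant of
$\theta_{23}$ and the Dirac phase $\delta$ are much less certain. Normal
hierarchy (NH), $m_1<m_2<m_3$, is preferred to inverted hierarchy (IH),
$m_3<m_1<m_2$, with a significance that depends on the data included. The
lightest mass and the Majorana phases are unknown.

On the theoretical side, simple relations among the angles are studied as hints
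of a flavor structure at high energy. One of them is the
self-complementarity~\cite{ma}
\begin{equation}
 S\equiv\theta_{12}+\theta_{23}+\theta_{13}=\frac{\pi}{2}. \label{sc}
\end{equation}
Haba, Kaneta and Takahashi~\cite{hkt} asked when $S$ is stationary under the
renormalization group equations (RGEs) of the minimal supersymmetric standard
model (MSSM). They scanned one phase at a time at selected masses, and reported
solutions for NH, including one at $m_1=8.73$ meV, but none for IH. The running of
a self-complementary pattern~\cite{lx} and of the variant
$\theta_{23}\propto\theta_{12}+\theta_{13}$~\cite{srs} has also been studied
numerically at chosen inputs. See \cite{sumrules} for other sum rules and
\cite{zhang} for approximate integral solutions of the RGEs. We know of no
analysis of \eqref{sc} that covers all phases and masses. In this work we give
one, and extend it from the derivative of $S$ to finite running. No scan or
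numerical integration is used. All numbers below are evaluations or interval
bounds of the displayed formulas.\\

Our framework is that of \cite{hkt}. Majorana masses come from the Weinberg
operator $\frac{\kappa}{2}(H_uL)(H_uL)$, whose coefficient obeys~\cite{rge}
\begin{equation}
 16\pi^2\frac{d\kappa}{dt}=\alpha\kappa+(y_ey_e^\dagger)\kappa
 +\kappa(y_ey_e^\dagger)^T ,
\end{equation}
where $t$ is the logarithm of the scale and $\alpha$ is flavor blind. We keep
only $y_\tau$ in $y_e$ and neglect thresholds. Up to an overall factor, which we
drop, the neutrino mass matrix at a higher scale is~\cite{rescale}
\begin{align}
 &M(x)=DMD,\qquad D={\rm Diag}\{1,1,e^x\}, \label{flow}\\
 &x=\frac{1}{16\pi^2}\int y_\tau^2\,dt ,\nonumber
\end{align}
with $x=0$ at low energy. For orientation, $x=0.05$ corresponds to a
root-mean-square $y_\tau\simeq0.53$ between $10^2$ and $10^{14}$ GeV. We write
$M=V{\rm Diag}\{\mu_i\}V^T$, with
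$\mu_i=(m_1e^{2i\rho},m_2e^{2i\sigma},m_3)$ and~\cite{fx}
\begin{widetext}
\begin{equation}
 V=\begin{pmatrix}
 c_{12}c_{13}&s_{12}c_{13}&s_{13}\\
 -c_{12}s_{23}s_{13}-s_{12}c_{23}e^{-i\delta}&
 -s_{12}s_{23}s_{13}+c_{12}c_{23}e^{-i\delta}&s_{23}c_{13}\\
 -c_{12}c_{23}s_{13}+s_{12}s_{23}e^{-i\delta}&
 -s_{12}c_{23}s_{13}-c_{12}s_{23}e^{-i\delta}&c_{23}c_{13}
 \end{pmatrix}.
\end{equation}
\end{widetext}
Here $s_{ij}=\sin\theta_{ij}$, $c_{ij}=\cos\theta_{ij}$, and $\delta$ is the
standard Dirac phase. We define
\begin{align}
 &v_i=V_{\tau i},\quad p_{ij}=v_i^*v_j,\quad \Delta_{ji}=m_j^2-m_i^2,\nonumber\\
 &\xi_i=\mu_iv_i/v_i^*,\quad \xi_{ij}=\xi_i+\xi_j .
\end{align}
Thus $|\xi_i|=m_i$ and $\xi_3=m_3$. The phases of $\xi_1$ and $\xi_2$ can be
used in place of $\rho$ and $\sigma$.

Next we derive the RGE of $S$. A prime denotes $d/dx$. With
$P={\rm Diag}\{0,0,1\}$, the matrix $H=MM^\dagger$ obeys
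$H'=PH+HP+2MPM^\dagger$. Let its eigenvectors evolve as $V'=VT$, with $T$
anti-Hermitian. The elements of $V^\dagger H'V$ give the known
equations~\cite{casas,akl}
\begin{align}
 &(\ln m_i)'=2|v_i|^2,\qquad T_{ij}=p_{ij}\Omega_{ij}\quad(i\neq j),\label{mass}\\
 &\Omega_{ij}=\frac{m_i^2+m_j^2+2\xi_i\xi_j^*}{\Delta_{ji}}
 =\frac{|\xi_{ij}|^2+2i\,\im\xi_i\xi_j^*}{\Delta_{ji}} .\nonumber
\end{align}
For the third row they imply (cf.~\cite{xing})
\begin{equation}
 (\ln|v_i|)'=-\sum_{j\neq i}|v_j|^2\,\re\Omega_{ij}. \label{row}
\end{equation}
Differentiating the moduli of the first row and the third column gives
\begin{align}
 \theta_{13}'&=\re(c_{12}T_{13}+s_{12}T_{23}),\nonumber\\
 \theta_{23}'&=\re(e^{-i\delta}Y)/c_{13},\label{angles}\\
 \theta_{12}'&=\re T_{12}-\tan\theta_{13}\,\re Y,\nonumber
\end{align}
where $Y=c_{12}T_{23}-s_{12}T_{13}$. Adding these, we obtain
\begin{equation}
 G\equiv-S'=\sum_{i<j}\re(q_{ij}\Omega_{ij}),\qquad q_{ij}=-w_{ij}p_{ij},
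 \label{G}
\end{equation}
with $w_{12}=1$, $w_{13}=c_{12}-gs_{12}$, $w_{23}=s_{12}+gc_{12}$ and
$g=(e^{-i\delta}-s_{13})/c_{13}$. In terms of $J=s_{23}c_{23}$,
$K=c_{23}^2s_{13}$ and $\phi=\theta_{12}-\theta_{13}$,
\begin{align}
 q_{12}&=s_{12}c_{12}(s_{23}^2-Ks_{13})
 +Js_{13}(s_{12}^2e^{i\delta}-c_{12}^2e^{-i\delta}),\nonumber\\
 q_{13}&=(s_{12}-e^{i\delta}\cos\phi)(Js_{12}-Kc_{12}e^{-i\delta}),\label{q}\\
 q_{23}&=(c_{12}+e^{i\delta}\sin\phi)(Jc_{12}+Ks_{12}e^{-i\delta}).\nonumber
\end{align}
We write $q_{ij}=a_{ij}+in_{ij}$, where $a_{ij}=A_{ij}+B_{ij}\cos\delta$ and
$n_{ij}=N_{ij}\sin\delta$. Three further relations will be used:
\begin{align}
 &a_+\equiv a_{13}+a_{23}=J(1-s_{13}\cos\delta)+Kc_{13},\label{aplus}\\
 &|q_{13}|+|q_{23}|\leq\frac{1}{c_{13}}\sqrt{\frac{1-s_{13}\cos\delta}{2}},
 \label{cs}\\
 &|v_2|^2-|v_1|^2=(s_{23}^2-Ks_{13})\cos2\theta_{12}\nonumber\\
 &\hspace{24mm}+2Js_{13}\sin2\theta_{12}\cos\delta.\label{vdiff}
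\end{align}
Equation \eqref{cs} follows from the Cauchy-Schwarz inequality, because
$|w_{13}|^2+|w_{23}|^2=1+|g|^2$ and
$|p_{13}|^2+|p_{23}|^2=|v_3|^2(1-|v_3|^2)\leq1/4$.

We call the relation stationary if $G=0$ at low energy. Fix the relative phase
$\psi=\arg\xi_1\xi_2^*$. Then $G$ is a constant plus a sinusoid in the remaining
Majorana phase. Hence stationary Majorana phases exist \emph{if and only if},
for some $\psi$,
\begin{align}
 &\left|\sum_{i<j}a_{ij}\frac{m_i^2+m_j^2}{\Delta_{ji}}
 +\frac{2m_1m_2}{\Delta_{21}}\re(q_{12}e^{i\psi})\right|\nonumber\\
 &\qquad\leq2m_3\left|\frac{m_1q_{13}e^{i\psi}}{\Delta_{31}}
 +\frac{m_2q_{23}}{\Delta_{32}}\right| . \label{iff}
\end{align}
No expansion in $\theta_{13}$ or in the mass ratios has been made.

\begin{table*}
\begin{tabular}{c|c||c|c|c|c|c}
\hline
 &$ij$&$A_{ij}$&$B_{ij}$&$N_{ij}$&$a_{ij}(\delta=0)$&$a_{ij}(\delta=\pi)$\\
\hline\hline
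 &12&$[0.231,0.266]$&$[-0.034,-0.025]$&$[0.0704,0.0782]$&$[0.197,0.241]$&$[0.256,0.300]$\\
$\mathcal D$&13&$[0.186,0.219]$&$[-0.297,-0.263]$&$[-0.233,-0.203]$&$[-0.090,-0.066]$&$[0.450,0.515]$\\
 &23&$[0.347,0.375]$&$[0.188,0.224]$&$[0.126,0.161]$&$[0.535,0.599]$&$[0.137,0.175]$\\
\hline
 &12&0.2488&$-0.0292$&0.0745&0.2197&0.2780\\
BF&13&0.2021&$-0.2798$&$-0.2179$&$-0.0777$&0.4818\\
 &23&0.3618&0.2053&0.1435&0.5671&0.1565\\
\hline
\end{tabular}
\caption{Coefficients of \eqref{q}. The intervals follow from
$s_{12}\in[0.5358,0.5679]$, $c_{12}\in[0.8231,0.8444]$,
$s_{13}\in[0.1426,0.1565]$, $s_{23}^2\in[0.5244,0.5765]$,
$\sin2\theta_{12}\in[0.9048,0.9349]$, $\cos2\theta_{12}\in[0.3551,0.4258]$,
$J\in[0.4941,0.4995]$, $K\in[0.0604,0.0744]$, $\sin\phi\in[0.3971,0.4447]$ and
$\cos\phi\in[0.8957,0.9178]$. In the last two columns the factorized forms of
$q_{13}$ and $q_{23}$ are used.}
\label{tab1}
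\end{table*}

For the low energy data we take the region $\mathcal D$ defined by \eqref{sc} and
\begin{align}
 &32.4^\circ\leq\theta_{12}\leq34.6^\circ,\qquad
 8.2^\circ\leq\theta_{13}\leq9.0^\circ,\nonumber\\
 &7.22\leq\Delta_{21}/(10^{-5}~{\rm eV}^2)\leq7.67,\label{data}\\
 &2.46\leq|\Delta_{3\ell}|/(10^{-3}~{\rm eV}^2)\leq2.58,\nonumber
\end{align}
where $\ell=1$ for NH and $\ell=2$ for IH. These intervals contain the $3\sigma$
ranges of NuFit 7.0 (variant ATM-IC23)~\cite{nufit}. They imply
$46.4^\circ\leq\theta_{23}\leq49.4^\circ$, which is allowed at $3\sigma$. By BF
we denote the NH best fit $\theta_{12}=33.46^\circ$, $\theta_{13}=8.61^\circ$,
$\Delta_{21}=7.451\times10^{-5}~{\rm eV}^2$,
$\Delta_{31}=2.514\times10^{-3}~{\rm eV}^2$, with $\theta_{23}$ fixed by
\eqref{sc}. The coefficients are listed in TAB.~\ref{tab1}. In $\mathcal D$ we
also have $v_1\neq0$, $|v_3|^2>0.41$ and, by \eqref{vdiff},
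$|v_2|^2-|v_1|^2>0.035$. The following statements hold throughout $\mathcal D$.

We first consider NH.

\emph{(i) For $m_1\leq16$ meV, $G>0$ for all $\delta,\rho,\sigma$. For
$m_1\geq30$ meV, stationary solutions exist at $\delta=0$. At BF these two masses
can be replaced by 21 meV and 26 meV.}

To prove this, use units $\Delta_{31}=1$ and set $r=\Delta_{21}$, $h=1/(1-r)$,
$z=m_2/m_3$ and $Z=hq_{23}-q_{13}$. In $\mathcal D$, $0.0279\leq r\leq0.0312$
and $1.0287\leq h\leq1.0323$. Substitute $\xi_1=\xi_{12}-\xi_2$ and
$m_1^2=m_2^2-rh(m_3^2-m_2^2)$ in \eqref{G}. This gives
\begin{align}
 G={}&m_3^2\left[(1+hz^2)a_++rh(a_{23}-a_{13})\right]\nonumber\\
 &+2m_3\re(Z\xi_2)+2m_3\re(q_{13}\xi_{12})\nonumber\\
 &+\left[a_{12}|\xi_{12}|^2-2n_{12}\im(\xi_{12}\xi_2^*)\right]/r .
\end{align}
Completing the square in $|\xi_{12}|$, the terms containing $\xi_{12}$ are at
least $-(m_2|n_{12}|+rm_3|q_{13}|)^2/(ra_{12})$. Let $\bar a$ be a lower bound
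on $a_{12}$. Using $(b+c)^2\leq\frac54b^2+5c^2$, we find
\begin{align}
 G/m_3^2\geq{}&E-F\sin^2\delta,\qquad F=\frac{5z^2N_{12}^2}{4r\bar a},\label{EF}\\
 E={}&(1+hz^2)a_++rh(a_{23}-a_{13})\nonumber\\
 &-2z|Z|-5r|q_{13}|^2/\bar a .\nonumber
\end{align}
The Majorana phases have dropped out.

The function $E$ is concave in $c=\cos\delta$. Indeed, $|q_{13}|^2$ is convex
because $|B_{13}|>|N_{13}|$. Also, $|Z|$ has the form
$[(Z_0+Z_1c)^2+Z_2^2(1-c^2)]^{1/2}$, which is convex when
$Z_1^2\geq Z_0^2+Z_2^2$. This condition holds, since $Z_1\geq0.456$ and
$(Z_0^2+Z_2^2)^{1/2}\leq0.448$. It therefore suffices to bound $E$ at
$\delta=0,\pi/2,\pi$, as is done in TAB.~\ref{tab2}.

\begin{table}
\begin{tabular}{c|c||c|c|c|c||c}
\hline
 &$\delta$&$a_+\geq$&$a_{23}-a_{13}\geq$&$|Z|\leq$&$|q_{13}|^2\leq$&$E\geq$\\
\hline\hline
 &0&0.475&0.601&0.682&0.009&0.067\\
$\mathcal D$&$\pi/2$&0.553&0.128&0.448&0.103&0.231\\
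 &$\pi$&0.624&$-0.378$&0.375&0.266&0.217\\
\hline
 &0&0.489&0.644&0.663&0.007&0.035\\
BF&$\pi/2$&0.563&0.159&0.404&0.089&0.270\\
 &$\pi$&0.638&$-0.326$&0.321&0.233&0.316\\
\hline
\end{tabular}
\caption{Bounds entering \eqref{EF}, from TAB.~\ref{tab1} and \eqref{aplus}. For
$|Z|$ at $\delta=0$ in $\mathcal D$ we use \eqref{cs}. For $\mathcal D$,
$z\leq0.35$, $\bar a=0.197$ and $F\leq0.171$. For BF, $z\leq0.42$,
$\bar a=0.219$ and $F\leq0.189$. With the listed bounds inserted, $E$ decreases
with $z$ in these ranges, so it is evaluated at the largest $z$.}
\label{tab2}
\end{table}

The condition $m_1\leq16$ meV implies $z\leq0.35$, and at BF $m_1\leq21$ meV
implies $z\leq0.42$. For $c\leq0$ the table shows that $E>F$. For $c\geq0$,
linear interpolation gives
\begin{equation}
 \frac{G}{m_3^2}\geq\begin{cases}
 0.060-0.164c+0.171c^2&(\mathcal D),\\
 0.081-0.235c+0.189c^2&({\rm BF}).
 \end{cases}
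\end{equation}
Both quadratics have negative discriminant, so $G>0$.

For the existence part, set $\delta=0$. The choice $\xi_i=(m_1,m_2,m_3)$ gives
$G>0$, because $\Omega_{23}>\Omega_{13}>0$ and $a_{12},a_{23},a_+>0$. The choice
$\xi_i=(m_1,-m_2,m_3)$ gives
\begin{equation}
 G=a_{12}\frac{m_2-m_1}{m_2+m_1}-|a_{13}|\frac{m_3+m_1}{m_3-m_1}
 +a_{23}\frac{m_3-m_2}{m_3+m_2},
\end{equation}
in which every term decreases with $m_1$. At $m_1=30$ meV this is at most
$0.006-0.202+0.186<0$ in $\mathcal D$. At BF and $m_1=26$ meV it is about
$0.006-0.210+0.197<0$. By continuity $G$ vanishes at an intermediate $\sigma$.
This proves (i).

\emph{(ii) For NH with $|\delta-180^\circ|\leq32^\circ$, $G>0$ for all masses and
Majorana phases.}

This window contains the NH best fits $\delta=207^\circ$ and $211^\circ$ of
\cite{nufit}. In it $\sin^2\delta\leq0.281$, $a_{12}\geq0.252$,
$a_{13}\geq0.409$ and $a_{23}\geq0.137$. Use the second form of $\Omega_{ij}$ in
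\eqref{mass}. Complete the squares in $\im\xi_{13}$, in $\im\xi_{23}$, and in
$|\xi_{12}|$, in the last case using only a fraction $0.85$ of $a_{12}$. Since
$m_2<m_3$,
\begin{align}
 G\geq{}&a_{13}(\re\xi_{13})^2+ha_{23}(\re\xi_{23})^2\nonumber\\
 &+0.15\,a_{12}(\re\xi_{12})^2/r\nonumber\\
 &-m_3^2\left[\frac{n_{13}^2}{a_{13}}+\frac{hn_{23}^2}{a_{23}}
 +\frac{n_{12}^2}{0.85\,ra_{12}}\right].
\end{align}
The bracket is at most $0.038+0.055+0.288=0.381$. Now
$\xi_{13}+\xi_{23}-\xi_{12}=2m_3$, so by the Cauchy-Schwarz inequality the first
three terms sum to at least
\begin{equation}
 4m_3^2\left[\frac1{a_{13}}+\frac1{ha_{23}}+\frac{r}{0.15\,a_{12}}\right]^{-1}
 \geq0.385\,m_3^2 .
\end{equation}
This proves (ii).

Statement (i) excludes the solutions at $m_1=8.73$ meV in the arXiv version of
\cite{hkt}. Its explicit example has
$(\theta_{12},\theta_{23},\theta_{13})=(33.5^\circ,47.7^\circ,8.8^\circ)$,
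$\delta=\sigma=0$ and $\rho=133.5^\circ$. There \eqref{angles} gives
$(\theta_{12}',\theta_{23}',\theta_{13}')\simeq(-0.51,-0.74,-0.22)$, so nothing
cancels. The approximate formulas of \cite{akl} also make $\theta_{12}$ and
$\theta_{23}$ run in the same direction for NH, whereas \cite{hkt} reports
opposite directions. The total shift in that example is small only because
$y_\tau=10^{-2}$ gives $x\sim10^{-5}$.

Next we turn to finite running, in which the masses and phases evolve as well.
Suppose that $|\Omega_{13}|,|\Omega_{23}|\leq\bar\Omega(x)$ and
$\int\bar\Omega\,dx\leq0.091$. By \eqref{angles},
$\theta_{13}'^2+c_{13}^2\theta_{23}'^2\leq\bar\Omega^2/4$. Hence
$\theta_{13}$, $\theta_{23}$ and their sum move by at most $2.61^\circ$,
$2.67^\circ$ and $3.73^\circ$, respectively. Along the whole trajectory,
therefore,
\begin{equation}
 5.5^\circ\leq\theta_{13}\leq11.7^\circ,\quad
 43.7^\circ\leq\theta_{23}\leq52.1^\circ, \label{box1}
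\end{equation}
and at every point where $0\leq\pi/2-S\leq0.0025$,
\begin{equation}
 28.5^\circ\leq\theta_{12}\leq38.4^\circ. \label{box2}
\end{equation}
In this larger region, \eqref{q}--\eqref{cs} give for every $\delta$
\begin{align}
 &a_{12}\geq0.191-0.056|\cos\delta|,\quad n_{12}^2\leq0.0103\sin^2\delta,
 \nonumber\\
 &a_{23}\geq0.075,\quad a_+\geq0.4847-0.116s_{13}>0.46,\nonumber\\
 &|q_{13}|+|q_{23}|\leq0.8. \label{big}
\end{align}
The first line implies $n_{12}^2/a_{12}\leq0.056$.

\emph{(iii) For NH with $m_1\leq10$ meV and any phases,
$S(x)<\pi/2-0.05x$ for $0<x\leq0.05$. Thus \eqref{sc} is not recovered at any
higher scale in this range.}

Initially $m_1^2/m_2^2\leq0.5808$ and $m_2/m_3\leq0.263$. By \eqref{mass} no mass
ratio changes by more than a factor $e^{0.1}$. So no levels cross, and we may
take $\bar\Omega=1.82$. Consider a point with $S=\pi/2-0.05x$, and assume that
$S\leq\pi/2$ up to that point. Then $\theta_{12}<45^\circ$ on the way, and
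\eqref{vdiff} and \eqref{box1} give $|v_1|^2-|v_2|^2\leq s_{13}\leq0.203$ and
$|v_2|^2-|v_3|^2\leq1-2|v_3|^2\leq0.28$. Using \eqref{mass} again, we get
$m_1^2/m_2^2\leq0.605$ and $m_2/m_3\leq0.271$.

Since $\im\xi_1\xi_2^*=\im\xi_1\xi_{12}^*$, completing the square gives
\begin{equation}
 \re(q_{12}\Omega_{12})\geq-\frac{n_{12}^2m_1^2}{a_{12}\Delta_{21}}\geq-0.086 .
\end{equation}
Each $\Omega_{i3}$ lies on the circle whose diameter is the real segment between
$(m_3-m_i)/(m_3+m_i)$ and its inverse. These circles are nested and grow with
$m_i/m_3$. Using the one for $m_i/m_3=0.271$, the other two terms of $G$ sum to
at least
\begin{equation}
 1.158\,a_+-0.585(|q_{13}|+|q_{23}|).
\end{equation}
After \eqref{aplus} and \eqref{cs} are inserted, this is smallest at
$\cos\delta=1$. There it is at least
$1.158(0.4847-0.116s_{13})-0.585/\sqrt{2+2s_{13}}$. This function of $s_{13}$ is
concave and exceeds $0.15$ at both ends of \eqref{box1}. Hence $S'<-0.06$ at the
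point considered.

Applied at $x=0$, this shows that (iii) holds for small $x$. At a first point of
equality we would have $S'\geq-0.05$, a contradiction. This proves (iii).

The situation is different for IH. Let $R=(m_1+m_3)/(m_1-m_3)$, with low energy
value $R_0\geq1$.

\emph{(iv) For IH, every $m_3\geq0$ and every $\delta$ admit stationary Majorana
phases. Moreover, for each $0<X\leq0.05/R_0$ there are Majorana phases for which
$S(X)=S(0)=\pi/2$ exactly.}

We start from $\xi_i=(m_1e^{i\psi},m_2,m_3)$ and first exclude level crossings.
Put $\zeta=(m_2-m_1)/(m_2+m_1)$. By \eqref{mass}, $|\zeta'|\leq1$ and
$|(1/R)'|\leq1$. Hence $R\leq R_0/(1-xR_0)$ stays finite and
$\int_0^XR\,dx<0.052$. As long as $m_2>m_1$ we may take $\bar\Omega=R$, and
\eqref{row} gives
\begin{equation}
 \left(\ln\frac{|v_2|}{|v_1|}\right)'\geq|v_3|^2\,\re\Omega_{13}\geq-R .
\end{equation}
This logarithm starts above $0.035/0.59>0.059$, so it remains positive. Then
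$m_2/m_1$ increases and no crossing occurs. Consequently $S(X)$ is continuous in
$\psi$. Further, $\zeta R\leq\Delta_{21}/|\Delta_{31}|\leq0.0322$ at $x=0$, so
$\zeta\leq\zeta R\leq0.087$ throughout.

For $\psi=0$ and $\psi=\pi$ the $\Omega_{ij}$ remain real during the running. To
see this, rephase the columns of $V$ so that the $v_i$ are real. Then
$V^\dagger M(x)V^*=\hat D\,{\rm Diag}\{\xi_i\}\hat D$ with
$\hat D_{ij}=\delta_{ij}+(e^x-1)v_iv_j$. This matrix is real and symmetric. It is
diagonalized by a real rotation, and its eigenvalues keep their signs.

At any point with $S=\pi/2$ we can use \eqref{big}. For $\psi=0$,
\begin{equation}
 G\geq\frac{a_{12}}{\zeta}-0.8R\geq\frac{0.135-0.070}{\zeta}>0 .
\end{equation}
For $\psi=\pi$, put $R_2=(m_2+m_3)/(m_2-m_3)\geq1\geq1/R$. Since
$a_{12}\leq|v_1v_2|\leq1/2$,
\begin{align}
 G&=a_{12}\zeta-a_+/R-a_{23}(R_2-1/R)\nonumber\\
 &\leq0.044-\min(a_+,a_{23})R_2<0 .
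\end{align}
At $x=0$ this change of sign gives a stationary $\psi$. It also shows that $S$
can cross $\pi/2$ only downward for $\psi=0$, and only upward for $\psi=\pi$.
Therefore $S(X)<\pi/2$ in the first case and $S(X)>\pi/2$ in the second. An
intermediate $\psi$ gives $S(X)=\pi/2$, which proves (iv). At $\delta=0$ our
family is $(\rho\neq0,\ \delta=\sigma=0)$, for which \cite{hkt} reported no IH
solution.

One may ask whether further tuning can make \eqref{sc} exact at all intermediate
scales too. It cannot.

\emph{(v) For either hierarchy and any masses and phases, $S(x)$ is not constant
on any interval $[0,X]$ with $X>0$.}

The case $m_1=0$ is covered by (i), so let $m_1>0$. Put $u=e^{2x}$,
$\eta={\rm Diag}\{1,1,u\}$ and
\begin{equation}
 \mathcal A(u)=D^{-1}H(x)D=M\eta M^\dagger\eta ,
\end{equation}
where $M$ is the low energy matrix. The eigenvalues of $\mathcal A$ are
$\lambda_i=m_i^2(x)$, and the diagonal elements of its spectral projectors are
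$W_{\alpha i}=|V_{\alpha i}|^2$. All of these are algebraic functions of $u$.

Relation \eqref{sc} gives $s_{13}=c_{12}c_{23}-s_{12}s_{23}$, that is,
$|V_{e2}V_{\mu3}|=|V_{e1}V_{\tau3}|-|V_{e3}|(1-W_{e3})$. Squaring twice,
\begin{align}
 &4(1-W_{e3})^2\,W_{e1}W_{e3}W_{\tau3}\nonumber\\
 &=\left[W_{e1}W_{\tau3}+W_{e3}(1-W_{e3})^2-W_{e2}W_{\mu3}\right]^2 .
 \label{poly}
\end{align}
If \eqref{sc} held on an interval, \eqref{poly} would hold on every analytic
continuation in $u$. We show that it fails at small negative $u$.

Assume first that the $e\mu$ block $\mathcal B$ of $M$ is invertible. Then
$\mathcal A(0)$ has a simple eigenvalue $0$, with eigenvector $(0,0,1)^T$, and
the two positive eigenvalues of $\mathcal B\mathcal B^\dagger$. The invariant
plane of the latter projects one-to-one onto the $e\mu$ plane. For small $u<0$,
the form $f^\dagger\eta f$ has signature $(2,1)$ and is positive on the perturbed
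invariant plane. Moreover $\eta\mathcal A$ is Hermitian. So the two large
eigenvalues are real and have eigenvectors of positive $\eta$-norm. The
eigenvector of the small eigenvalue is $\eta$-orthogonal to them and has negative
norm. In terms of the eigenvectors $f_i$,
\begin{equation}
 W_{\alpha i}=\frac{\eta_{\alpha\alpha}|(f_i)_\alpha|^2}{f_i^\dagger\eta f_i}.
\end{equation}
Choose $u$ generic, so that the eigenvalues are distinct and the left side of
\eqref{poly} is nonzero on every branch. This is possible because both properties
hold at $u=1$. The left side then has the sign of $-f_1^\dagger\eta f_1$, while
the right side is the square of a real number. We reach a contradiction whenever
$\lambda_1$ continues to one of the two large eigenvalues.

Such a continuation exists. If $m_3=0$, then
$|\det\mathcal B|=m_1m_2|v_3|^2\neq0$ and the small eigenvalue is
$\lambda_3\equiv0$. If $\det M\neq0$, suppose that every continuation of
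$\lambda_1$ ended at the small eigenvalue. Then $\lambda_1$ would be single
valued. As a root of a monic polynomial with coefficients polynomial in $u$, it
would be a polynomial dividing $\det\mathcal A=u^2|\det M|^2$. Thus
$\lambda_1\propto u^n$ with integer $n$, and \eqref{mass} gives $|v_1|^2=n/2$.
This contradicts $0<|v_1|^2<1/2$.

It remains to treat $\det\mathcal B=0$. Then $\det M\neq0$ and
$(M^{-1})_{\tau\tau}=0$. The matrix $(M^*)^{-1}$ has the same $W_{\alpha i}$ as
$M$, and it runs with $u$ replaced by $1/u$. The argument above applies to it
unless its own $e\mu$ minor vanishes, which means $M_{\tau\tau}=0$. In that last
case $\sum_i\xi_i|v_i|^2=\sum_i\xi_i|v_i|^2/m_i^2=0$. Eliminating $\xi_1$ gives
\begin{equation}
 \frac{|v_3|^2}{|v_2|^2}=\frac{m_3\Delta_{21}}{m_2|\Delta_{31}|}
 \leq\sqrt{\frac{\Delta_{21}}{|\Delta_{31}|}}<0.18 ,
\end{equation}
which contradicts $|v_3|^2>0.41$. This proves (v). At a stationary point,
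therefore, $S-\pi/2$ is $\mathcal O(x^2)$ but does not vanish identically.

Finally we consider the absolute mass observables. For NH, (i) and \eqref{data}
show that stationarity requires $\sum m_i>0.086$ eV. For IH, \eqref{data} alone
gives $\sum m_i>0.098$ eV. Both values exceed the 95\% limit of $0.064$ eV found
in $\Lambda$CDM~\cite{desi25}. They are allowed by the limit of $0.128$ eV found
with evolving dark energy~\cite{desi26}.

For IH with $m_3=0$ we can also bound the effective mass of neutrinoless double
beta decay, $\langle m\rangle_{ee}=|M_{ee}|$. Here $\Omega_{13}=\Omega_{23}=-1$.
With $\beta=2(\rho-\sigma)-\pi$ and $\chi=\arg q_{12}$, the condition $G=0$ has
the closed form
\begin{equation}
 \cos(\beta-\chi)=\frac{a_{12}(m_1^2+m_2^2)-a_+\Delta_{21}}{2m_1m_2|q_{12}|}.
\end{equation}
In $\mathcal D$ we have $|\tan\chi|\leq N_{12}/(A_{12}^2-B_{12}^2)^{1/2}$, so
$|\chi|\leq18.9^\circ$. We also have $a_+/a_{12}\leq2.56$ and
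$\Delta_{21}/(2m_1m_2)\leq0.0161$. Hence
$\cos(\beta-\chi)\geq\cos\chi-0.042$, and $|\beta|<45^\circ$ modulo $2\pi$.
Inserting this in
\begin{equation}
 \frac{\langle m\rangle_{ee}^2}{c_{13}^4}=(c_{12}^2m_1-s_{12}^2m_2)^2
 +m_1m_2\sin^22\theta_{12}\sin^2\frac\beta2
\end{equation}
gives
\begin{equation}
 16~{\rm meV}<\langle m\rangle_{ee}<28~{\rm meV}
\end{equation}
for every $\delta$. Without stationarity the upper end would be about 50 meV.\\

In summary, we have reduced the stationarity of leptonic self-complementarity to
the criterion \eqref{iff}, and analyzed it for all phases over the $3\sigma$
ranges of the data. For NH, stationarity is impossible for $m_1\leq16$ meV, and
at any mass for $148^\circ\leq\delta\leq212^\circ$. The smallest $m_1$ with a
solution lies between 16 and 30 meV, and between 21 and 26 meV at BF. We have
bracketed this threshold but have not found it in closed form. For $m_1\leq10$
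meV, the sum of the angles stays below $90^\circ$ at all higher scales up to
$x=0.05$. For IH, stationary solutions always exist, and the relation can be
exact at two scales separated by any $x\leq0.05(m_1-m_3)/(m_1+m_3)$. In neither
case can it remain exact over a continuous range starting at low energy. All of
these statements refer to the one-loop flow \eqref{flow}, without threshold
corrections or the electron and muon Yukawa couplings. Within that framework,
confirmation of the $\Lambda$CDM mass limit would exclude a stationary
self-complementarity for both hierarchies.

\end{document}
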